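\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\dom}{\gamma}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\wcol}{\mathrm{wcol}}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\title{On distance domination and independence in graphs excluding a fat minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a proper minor-closed class, the distance $r$ domination number is at most a constant times the distance $2r$
independence number, with a constant that does not depend on $r$. We prove that this holds in every class excluding
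a fat minor, up to a constant additive error in the radius, and that both parameters then admit polynomial-time
approximation schemes with the same kind of error. For string graphs, and for every class excluding an induced minor,
it suffices to increase the radius by $4$. Without an error in the radius, the inequality is false and domination
is hard to approximate already in chordal graphs.
\end{abstract}

For a vertex $v$ of a graph $G$, let $N_r[v]$ be the set of vertices whose distance from $v$ is at most $r$.
A set is \emph{$r$-dominating} if it intersects $N_r[v]$ for every $v\in V(G)$, and it is \emph{$2r$-independent}
if the sets $N_r[v]$ around its elements are pairwise disjoint. We write $\dom_r(G)$ for the size of a smallest
$r$-dominating set and $\alpha_{2r}(G)$ for the size of a largest $2r$-independent set. The linear programming relaxations
of the two parameters are dual to each other. Denoting their common value by $\dom^\star_r(G)$, we have
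$$\alpha_{2r}(G)\le \dom^\star_r(G)\le \dom_r(G).$$
In sparse graphs, these inequalities can be reversed up to a factor given by the weak coloring numbers.

\begin{theorem}[Dvořák~\cite{dv19}]\label{thm-dv}
For every graph $G$ and every positive integer $r$,
$$\dom_r(G)\le \wcol_r^2(G)\,\dom^\star_r(G)\le 4\,\wcol_r^4(G)\,\wcol_{2r}(G)\,\alpha_{2r}(G).$$
\end{theorem}

Hence, for each fixed $r$, the ratio $\dom_r/\alpha_{2r}$ is bounded in classes with bounded expansion, as first shown in~\cite{dv13}.
See~\cite{bdmm1,bdmm2,dumas} for recent work on this ratio in other classes, among them the classes of bounded merge-width.

The factor in Theorem~\ref{thm-dv} grows with $r$, even for planar graphs. Chepoi, Estellon and Vaxès~\cite{cev} conjectured
that in planar graphs the ratio is bounded independently of $r$. After a polynomial bound was found by Bousquet and Thomassé~\cite{bt},
the conjecture was confirmed for all proper minor-closed classes.

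\begin{theorem}[Bousquet et al.~\cite{balls}]\label{thm-minor}
For every $h$ there exists $c$ such that $\dom_r(G)\le c\,\alpha_{2r}(G)$ holds for every $K_h$-minor-free graph $G$ and every $r$.
\end{theorem}

Many graphs resemble minor-free graphs at large scale although they contain large cliques or clique minors.
Examples are string graphs (intersection graphs of curves in the plane), graphs drawn with a bounded number of crossings per edge, and powers
of planar graphs. Theorem~\ref{thm-minor} does not extend to such graphs as it stands. Take a clique with vertices $e_{ij}$ for $1\le i<j\le n$,
add vertices $v_1,\ldots,v_n$, join each $e_{ij}$ to $v_i$ and $v_j$, and attach a pendant path of length $r-1$ to each $v_i$.
This graph is chordal, and thus a string graph. It has $\alpha_{2r}=1$ and $\dom_r\ge n/2$. A similar construction encodes any instance of set cover,
and so $\dom_r$ has no constant factor approximation in chordal graphs unless $\text{P}=\text{NP}$~\cite{rs}.
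However, in this example $\dom_{r+1}=1$. We show that an additive error in the radius is all that is ever needed.

The natural setting is that of fat minors~\cite{gp}. For a positive integer $K$, a \emph{$K$-fat minor} of a graph $H$ in $G$ consists of
connected subgraphs $B_v$ for $v\in V(H)$ and paths $P_{uv}$ from $B_u$ to $B_v$ for $uv\in E(H)$. Any two of these subgraphs must be at distance
at least $K$ in $G$, except for the pairs $B_v$, $P_e$ where $v$ is an end of $e$. A $K_h$-minor-free graph has no $1$-fat $K_h$ minor.
A $2$-fat $K_h$ minor contains every $h$-vertex graph as an induced minor: delete the interiors of the unwanted paths and contract the rest.
String graphs exclude the $1$-subdivision of $K_5$ as an induced minor, and thus they exclude a $2$-fat clique minor.
Furthermore, graphs uniformly quasi-isometric to $K_h$-minor-free graphs have no $K$-fat $K_h$ minor for some $K$~\cite{gp}.
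The converse is false~\cite{dhim}. Our main result is the following.

\begin{theorem}\label{thm-main}
For every $h$ there exists $c$ such that the following holds for all positive integers $K$ and $r$. If a graph $G$ has no $K$-fat $K_h$ minor, then
$$\dom_{r+4(K-1)}(G)\le c\,\alpha_{2r}(G).$$
\end{theorem}

The case $K=1$ is Theorem~\ref{thm-minor}, and the case $K=2$ gives the next statement.

\begin{corollary}\label{cor-induced}
For every class of graphs excluding an induced minor, and in particular for string graphs, there exists $c$ such that
$\dom_{r+4}(G)\le c\,\alpha_{2r}(G)$ holds for every graph $G$ in the class and every $r$.
\end{corollary}

It is essential here that the error is additive. Every graph satisfies $\dom_{2r}\le\alpha_{2r}$, since a maximal $2r$-independent set is $2r$-dominating.
A quasi-isometry distorts distances by a multiplicative factor, and so Theorem~\ref{thm-main} does not follow from Theorem~\ref{thm-minor} in this way
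even for graphs quasi-isometric to planar graphs. A statement with an additive error was known for $\delta$-hyperbolic spaces, by Chepoi and Estellon~\cite{ce}.
The following lemma, proved in Section~\ref{sec-fat}, shows that the error has to be linear in $K$.

\begin{lemma}\label{lemma-constr}
For all integers $s\ge 1$, $r\ge 2s$ and $n\ge 2$, there exists a graph $G$ with no $(4s+1)$-fat $K_3$ minor such that $\alpha_{2r}(G)=1$ and $\dom_{r+s-1}(G)\ge n/2$.
\end{lemma}

In particular, no constant error suffices in the class of all graphs. Hence, a class closed under induced minors satisfies the
inequality of Corollary~\ref{cor-induced} for some $c$ if and only if it does not contain all graphs.

The same error in the radius also removes the obstruction to approximation.

\begin{theorem}\label{thm-ptas}
For every $h$ and $\eps\in(0,1)$, there is a randomized algorithm with expected running time $n^{O_h(\eps^{-10})}$ that, given $K$, $r$,
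and an $n$-vertex graph $G$ with no $K$-fat $K_h$ minor, returns
\begin{itemize}
\item an $(r+4(K-1))$-dominating set of size at most $(1+\eps)\dom_r(G)$, and
\item a $2r$-independent set of size at least $(1-\eps)\alpha_{2r+8(K-1)}(G)$.
\end{itemize}
\end{theorem}

Note that $r$ is a part of the input. The point of Theorem~\ref{thm-ptas} is the case $K\ge 2$; the earlier work on unbounded $r$ that we know of concerns minor-closed classes.
It includes quasi-polynomial schemes~\cite{pvw} and a constant factor approximation~\cite{bc} for weighted problems in planar graphs,
and schemes with a multiplicative error in the radius for minor-free graphs~\cite{fl}.

We prove both theorems for arbitrary families of balls. A \emph{ball} $A=N_r[v]$ always comes with a specified center $v$ and radius $r\ge 0$,
and $A^{+t}$ denotes the ball $N_{r+t}[v]$. For a finite family $\BB$ of balls, let $\BB^{+t}=\{A^{+t}:A\in\BB\}$.
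A \emph{hitting set} of $\BB$ is a set of vertices intersecting every ball of $\BB$, and a \emph{packing} is a subfamily of pairwise disjoint balls.
Let $\tau(\BB)$ and $\nu(\BB)$ be the optimal sizes of a hitting set and of a packing, and let $\tau^\star(\BB)$ be the common value of their linear programming relaxations.

\begin{theorem}\label{thm-summary}
Let $G$ be a graph with no $K$-fat $K_h$ minor, let $k=K-1$, and let $\BB$ be a family of balls in $G$. Then
$$\frac{1}{c_1}\tau(\BB^{+4k})\le \tau^\star(\BB^{+k})\le c_2\,\nu(\BB),$$
where $c_1$ and $c_2$ depend only on $h$. Moreover, for $\eps\in(0,1)$, a hitting set of $\BB^{+4k}$ of size at most $(1+\eps)\tau(\BB)$
and a packing of $\BB$ of size at least $(1-\eps)\nu(\BB^{+4k})$ can be found in expected time $(|V(G)|+|\BB|)^{O_h(\eps^{-10})}$.
\end{theorem}

Theorems~\ref{thm-main} and \ref{thm-ptas} are the case where $\BB$ consists of all balls of radius $r$.

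The difficulty is that balls in our graphs can form an arbitrary set system. They have unbounded VC-dimension, and so the proof of Theorem~\ref{thm-minor}
does not apply. All that remains is information about the sandwiched pairs $A\subseteq A^{+k}$. Each use of this information costs $k$ in the radius,
and thus it cannot be used repeatedly on the same ball. In Section~\ref{sec-ind}, we round fractional packings, using the sampling argument of Clarkson and Shor~\cite{cs}
in the way of~\cite{chp,balls}. In Section~\ref{sec-dom}, we round fractional hitting sets with a polylogarithmic loss, using a result
of Alon et al.~\cite{ahhm} on partial concept classes. In Section~\ref{sec-sep}, we remove this loss by a separator theorem for families of balls,
which can be iterated without increasing the error.

Separators were used to make Erdős--Pósa bounds linear by Fomin, Saurabh and Thilikos~\cite{fst}. We find our separators by sampling a forbidden minor from a multicommodity flow.
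This method comes from~\cite{blr,mat}; it was applied to induced minors in~\cite{kl,bonch} and to fat minors in~\cite{blpp}.
The new feature is that the size of our separator is measured against a hitting set of the balls, whatever their number and radii are.

We do not know the best coefficient of $K-1$ in Theorem~\ref{thm-main}, or whether $4$ can be replaced by $1$ in Corollary~\ref{cor-induced}.

\section{Balls and fat minors}\label{sec-fat}

We begin with the lower bound.

\begin{proof}[Proof of Lemma~\ref{lemma-constr}]
Take vertices $u$, $v_1,\ldots,v_n$ and $e_{ij}$ for $1\le i<j\le n$, and join each $e_{ij}$ to $u$, $v_i$ and $v_j$ by paths of length $s$.
Call this graph the \emph{core}. Obtain $G$ by attaching to each $v_i$ a pendant path of length $r-s$, ending in a vertex $t_i$.

Every vertex of the core is within distance $2s$ of $u$, and thus the core has diameter at most $4s$.
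A fat $K_3$ minor contains a cycle meeting all three subgraphs $B_v$, and every cycle lies in the core. Hence, there is no $(4s+1)$-fat $K_3$ minor.
Each $v_i$ is at distance $2s$ from $u$ and from the other vertices $v_j$, and so it is within distance $3s$ of each vertex of the core.
As $r\ge 2s$, it follows that $G$ has diameter at most $2r$, and $\alpha_{2r}(G)=1$.
Finally, a vertex within distance $r+s-1$ of $t_i$ lies on the pendant path at $v_i$, or is within distance $2s-1$ of $v_i$.
No vertex has this property for three indices $i$, and thus $\dom_{r+s-1}(G)\ge n/2$.
\end{proof}

For the rest of the paper, we fix $h\ge 3$ (which is no loss of generality) and a graph $G$ with no $K$-fat $K_h$ minor, and we let $k=K-1$.
The constants hidden in the asymptotic notation depend only on $h$, and $\log$ is the binary logarithm.
Two subgraphs of $G$ are \emph{close} if their distance is at most $k$. For a function $z$ and a set $U$, we write $z(U)=\sum_{u\in U}z(u)$.
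For a ball $A$ and a vertex $p\in A$, an \emph{$(A,p)$-spoke} is a shortest path from the center of $A$ to $p$.

\begin{observation}\label{obs-spokes}
If an $(A,p)$-spoke is close to a $(B,q)$-spoke, then $q\in A^{+k}$ or $p\in B^{+k}$.
\end{observation}
\begin{proof}
Let $a$ and $b$ be the centers and $r_A$ and $r_B$ the radii of the balls. Let $x$ and $y$ be vertices of the first and the second spoke with $\dist(x,y)\le k$. Then
\begin{align*}
\dist(a,q)+\dist(b,p)&\le \dist(a,x)+k+\dist(y,q)+\dist(b,y)+k+\dist(x,p)\\
&=\dist(a,p)+\dist(b,q)+2k\le (r_A+k)+(r_B+k).
\end{align*}
Hence, $\dist(a,q)\le r_A+k$ or $\dist(b,p)\le r_B+k$.
\end{proof}

A \emph{drawing} of a graph $F$ assigns to each edge $e$ of $F$ a connected subgraph $Z_e$ of $G$, so that $Z_e$ and $Z_f$ intersect
when $e$ and $f$ have a common end, and are not close otherwise. This is a fat version of the almost-embeddings of~\cite{kl}.
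Let $F_h$ be the graph obtained from $K_h$ by subdividing each edge twice.

\begin{lemma}\label{lemma-drawing}
No subdivision of $F_h$ has a drawing. Consequently, there is an integer $d$ depending only on $h$ such that every graph $F$ with a drawing has at most $d|V(F)|$ edges.
\end{lemma}
\begin{proof}
Suppose that a subdivision of $F_h$ has a drawing. For $i\in V(K_h)$, let $E_i$ be the set of its edges incident with $i$.
For $ij\in E(K_h)$, let $E_{ij}$ be the set of edges of the path replacing $ij$, without the first and the last one.
Let $B_i=\bigcup_{e\in E_i}Z_e$. This subgraph is connected. The subgraph $\bigcup_{e\in E_{ij}}Z_e$ is connected as well and intersects $B_i$ and $B_j$;
let $P_{ij}$ be a shortest path from $B_i$ to $B_j$ in it. Edges from two different sets $E_i$, $E_{ij}$ have no common end, unless these are a set $E_i$ and a set $E_{ij}$ with the same index $i$.
Hence, we have a $K$-fat $K_h$ minor, which is a contradiction.

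The graph $F_h$ has $h^2$ vertices, and every graph of sufficiently large average degree contains a subdivision of $K_{h^2}$~\cite{bth}.
Since a drawing restricts to subgraphs, the second claim follows.
\end{proof}

We apply this in two ways, dual to each other.

\begin{corollary}\label{cor-sparse}\leavevmode
\begin{itemize}
\item[(a)] Let $\CC$ be a family of balls. Call a pair of distinct balls $A,B\in\CC$ \emph{exposed} if some vertex of $A\cap B$ belongs to $C^{+k}$ for no $C\in\CC\setminus\{A,B\}$.
There are at most $d|\CC|$ exposed pairs.
\item[(b)] Let $T\subseteq V(G)$. If for all distinct $p,q\in T$ there is a ball $A$ with $p,q\in A$ and $A^{+k}\cap T=\{p,q\}$, then $|T|\le 2d+1$.
\end{itemize}
\end{corollary}
\begin{proof}
In (a), let $F$ be the graph on $\CC$ whose edges are the exposed pairs. For an edge $AB$ exposed by a vertex $p$, let $Z_{AB}$ be the union of an $(A,p)$-spoke and a $(B,p)$-spoke.
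In (b), let $F$ be the complete graph on $T$. For an edge $pq$ with the corresponding ball $A$, let $Z_{pq}$ be the union of an $(A,p)$-spoke and an $(A,q)$-spoke.
In both cases, Observation~\ref{obs-spokes} shows that this is a drawing, and we apply Lemma~\ref{lemma-drawing}.
\end{proof}

\section{Independence}\label{sec-ind}

For a family $\BB$ of balls, let $\varphi(\BB)=\tau^\star(\BB^{+k})$. Thus,
\begin{align*}
\varphi(\BB)&=\min\Bigl\{z(V(G)):z\ge 0,\ z(A^{+k})\ge 1\text{ for all }A\in\BB\Bigr\}\\
&=\max\Bigl\{y(\BB):y\ge 0,\ \sum_{A\in \BB:\,v\in A^{+k}}y(A)\le 1\text{ for all }v\in V(G)\Bigr\}.
\end{align*}
Note that $\varphi(\BB)\le\tau(\BB)$, and that $\varphi(\BB)\ge 1$ when $\BB$ is non-empty.

\begin{lemma}\label{lemma-pack}
A packing of $\BB$ of size at least $\varphi(\BB)/(8d+1)$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $y$ be an optimal solution to the second program, and consider any non-empty subfamily $\CC$ of the support of $y$.
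Select each $A\in\CC$ independently with probability $y(A)/2$.
Suppose that distinct balls $A,B\in\CC$ have a common vertex $p$. The probability that some other ball $C$ with $p\in C^{+k}$ is selected is at most $1/2$.
Hence, $A$ and $B$ form an exposed pair of the selected family with probability at least $y(A)y(B)/8$.
By Corollary~\ref{cor-sparse}(a), the expected number of exposed pairs is at most $d\,y(\CC)/2$.
Therefore, the sum of $y(A)y(B)$ over the unordered intersecting pairs is at most $4d\,y(\CC)$. Since $y\le 1$, we obtain
$$\sum_{A\in\CC}y(A)\sum_{B\in\CC:\,A\cap B\ne\emptyset}y(B)\le (8d+1)\,y(\CC).$$
Thus, for some $A\in\CC$, the inner sum is at most $8d+1$.

Starting with the whole support of $y$, we repeatedly add such a ball $A$ to the packing and delete all balls that intersect it.
Each step decreases $y(\CC)$ by at most $8d+1$, and the bound follows.
\end{proof}

\section{Domination}\label{sec-dom}

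Let $U$ be a finite set and let $\PP$ be a set of pairs $(I,J)$ with $I\subseteq J\subseteq U$. A set $T\subseteq U$ is \emph{shattered} by $\PP$
if for every $T'\subseteq T$ there exists $(I,J)\in\PP$ with $I\cap T=J\cap T=T'$. We need the following analogue of the Sauer--Shelah lemma,
and we recall its short proof.

\begin{lemma}[Alon, Hanneke, Holzman and Moran~\cite{ahhm}]\label{lemma-partial}
Suppose that $|U|\le m$ and that $\PP$ shatters no set of size greater than $D$. There exists a family $\YY$ of at most $2^{D\log^2(m+1)}$ subsets of $U$
such that for every $(I,J)\in\PP$, some $Y\in\YY$ satisfies $I\subseteq Y\subseteq J$.
\end{lemma}
\begin{proof}
For $\PP'\subseteq\PP$, let $\sigma(\PP')$ be the number of sets shattered by $\PP'$. We have $\sigma(\PP)\le (m+1)^D$, and $\sigma(\PP')\ge 1$ if $\PP'$ is non-empty.
For $u\in U$, let $\PP'_1$ consist of the pairs of $\PP'$ with $u\in I$, and $\PP'_0$ of those with $u\notin J$.
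Neither of them shatters a set containing $u$, and if both shatter $T$, then $\PP'$ shatters $T\cup\{u\}$. Hence, $\sigma(\PP'_0)+\sigma(\PP'_1)\le\sigma(\PP')$.

Given $(I,J)\in\PP$, we construct $Y$ by processing the elements $u\in U$ in a fixed order, starting with $\PP'=\PP$.
The default decision is to put $u$ in $Y$ if $\sigma(\PP'_1)\ge\sigma(\PP'_0)$, and to leave it out otherwise.
If $(I,J)$ belongs to the one of $\PP'_0$, $\PP'_1$ that corresponds to the opposite decision, then we reverse the decision and replace $\PP'$ by that subset.
The resulting set satisfies $I\subseteq Y\subseteq J$. Each reversal at least halves $\sigma(\PP')$, and $(I,J)$ stays in $\PP'$. Thus, there are at most $D\log(m+1)$ reversals.
The set $Y$ is determined by the elements at which they occur, which gives the bound.
\end{proof}

This bound is good enough for the double sampling argument of Haussler and Welzl~\cite{hw}.

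\begin{lemma}\label{lemma-net}
Let $\AA$ be a non-empty family of balls. Let $z$ be a non-negative function on $V(G)$ such that $z(A)\ge 1$ for all $A\in\AA$, and let $t=z(V(G))$.
A hitting set of $\AA^{+k}$ of size $O(t\log^2(2t))$ can be found in expected polynomial time.
\end{lemma}
\begin{proof}
Let $s=\lceil Ct\log^2(2t)\rceil$ for a sufficiently large constant $C\ge 8$. Choose vertices $x_1,\ldots,x_s,x'_1,\ldots,x'_s$ independently from the distribution $z/t$.
It suffices to show that $\{x_1,\ldots,x_s\}$ fails to be a hitting set of $\AA^{+k}$ with probability at most $1/2$.

Suppose that it fails, and fix $A\in\AA$ such that $A^{+k}$ contains no $x_i$. The number of indices $i$ with $x'_i\in A$ is binomial with mean at least $s/t\ge 8$.
By Chebyshev's inequality, it is at least $s/(2t)$ with probability at least $1/2$. Hence, the probability of failure is at most twice the probability of the following event $E$:
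for some $A\in\AA$, no $x_i$ lies in $A^{+k}$, and $x'_i\in A$ for at least $s/(2t)$ indices $i$.

Let us condition on the unordered pairs $\{x_i,x'_i\}$, and let $U$ be their union. By Corollary~\ref{cor-sparse}(b), the pairs $(A\cap U,A^{+k}\cap U)$ for $A\in \AA$
shatter no set of size greater than $2d+1$. Let $\YY$ be given by Lemma~\ref{lemma-partial}. If $E$ occurs, then some $Y\in\YY$ contains no $x_i$, and contains $x'_i$ for at least $s/(2t)$ indices $i$.
The order within each pair is uniformly random and independent, and so for a fixed $Y$ this has probability at most $2^{-s/(2t)}$. Therefore,
$$\Pr[E]\le 2^{(2d+1)\log^2(2s+1)-s/(2t)},$$
which is at most $1/4$ when $C$ is large enough.
\end{proof}

Applying the lemma to $\AA=\BB^{+k}$ and an optimal solution to the first program for $\varphi(\BB)$, we obtain a nearly linear bound.

\begin{corollary}\label{cor-net}
For a non-empty family $\BB$ of balls, a hitting set of $\BB^{+2k}$ of size $O\bigl(\varphi(\BB)\log^2(2\varphi(\BB))\bigr)$ can be found in expected polynomial time.
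\end{corollary}

\section{Separators}\label{sec-sep}

We now show that a family of balls with a hitting set of size $N$ can be broken into disjoint parts by a set of far fewer than $N$ vertices.

\begin{lemma}\label{lemma-sep}
There exists $\beta\in(0,1)$ depending only on $h$ such that the following holds. Given a family $\AA$ of balls and its hitting set $X$ of size $N\ge 2$,
we can find in expected polynomial time a set $S$ of $O(N^{3/4}\log^2N)$ vertices, subfamilies $\AA_1,\ldots,\AA_t$ of $\AA$, and sets $X_1,\ldots,X_t$ such that
\begin{itemize}
\item[(i)] $S$ intersects $A^{+2k}$ for every $A\in\AA\setminus(\AA_1\cup\ldots\cup\AA_t)$,
\item[(ii)] for $i\ne j$, each ball of $\AA_i$ is disjoint from each ball of $\AA_j$, and
\item[(iii)] $X_i$ is a hitting set of $\AA_i$ of size at most $\beta N$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $q=|E(F_h)|$, $\eta=1/(2q)$, $\beta=\sqrt{1-\eta/2}$ and $\Lambda=2q\lceil\sqrt N\rceil$.
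We can assume that $N$ exceeds any given constant, as otherwise we take $S=X$ and $t=0$.

For $x,x'\in X$, a \emph{chain from $x$ to $x'$} is a sequence $P=(p_0,A_1,p_1,\ldots,A_m,p_m)$ with $m\ge 1$, $p_0=x$ and $p_m=x'$,
where $A_1,\ldots,A_m$ are distinct balls of $\AA$ and $p_{i-1},p_i\in A_i$ for each $i$. We write $m(P)=m$, and call $p_0,\ldots,p_m$ the \emph{points} of $P$.
A sequence of this form in which balls repeat can be shortened to a chain.
For each $i$, fix an $(A_i,p_{i-1})$-spoke and an $(A_i,p_i)$-spoke, and let $Z(P)$ be the union of all these spokes. It is a connected subgraph containing $x$ and $x'$.

Consider the following linear program in non-negative variables $z(v)$ for $v\in V(G)$ and $s(x,x')$ for $(x,x')\in X^2$.
\begin{align*}
\text{minimize}\quad&z(V(G))+\frac{\Lambda}{N^2}\sum_{(x,x')\in X^2}s(x,x')\\
\text{subject to}\quad&s(x,x')+\sum_{i=1}^{m(P)}z(A_i^{+k})\ge 1\quad\text{for every chain $P$ from $x$ to $x'$.}
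\end{align*}
It can be solved in polynomial time, since finding a violated constraint is a shortest path problem. We claim that its value is at most $(1-\eta)\Lambda$.

Suppose not. By duality, there are weights $f(P)\ge 0$ on the chains, with sum greater than $(1-\eta)\Lambda$, such that
\begin{align}
\sum_{P\text{ from $x$ to $x'$}}f(P)&\le \Lambda/N^2&&\text{for all $(x,x')\in X^2$, and}\label{eq-demand}\\
\sum_P f(P)\cdot|\{i:v\in A_i^{+k}\}|&\le 1&&\text{for all $v\in V(G)$.}\label{eq-load}
\end{align}
Every ball contains a vertex of $X$, and so summing (\ref{eq-load}) over $v\in X$ gives $\sum_P f(P)m(P)\le N$.
If $Z(P)$ and $Z(P')$ are close, then by Observation~\ref{obs-spokes}, a point of one of the two chains lies in $A^{+k}$ for a ball $A$ of the other.
Using (\ref{eq-load}) for this point, we obtain
\begin{equation}\label{eq-cross}
\sum_{(P,P'):\,Z(P),\,Z(P')\text{ close}}f(P)f(P')\le 2\sum_P f(P)(m(P)+1)\le 4N.
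\end{equation}

Orient the edges of $F_h$ arbitrarily, and choose $x_u\in X$ for each $u\in V(F_h)$ uniformly and independently at random.
Then, independently for each edge $uv$, select at most one chain from $x_u$ to $x_v$, taking $P$ with probability $f(P)N^2/\Lambda$. This is possible by (\ref{eq-demand}).
Overall, a given edge receives a given chain $P$ with probability $f(P)/\Lambda$, and the outcomes for two edges without a common end are independent.
The probability that some edge receives no chain is less than $q\eta=1/2$.
By (\ref{eq-cross}), the probability that two edges without a common end receive chains $P$ and $P'$ with $Z(P)$ close to $Z(P')$ is at most $\binom q2\cdot 4N/\Lambda^2<1/2$.
Hence, with positive probability the subgraphs $Z(P)$ form a drawing of $F_h$. This contradicts Lemma~\ref{lemma-drawing} and proves the claim.

Let $z$ and $s$ be an optimal solution. Then $z(V(G))\le\Lambda$, and the average value of $s$ is at most $1-\eta$.
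Call a pair $(x,x')\in X^2$ \emph{distant} if $s(x,x')\le 1-\eta/2$. Since $(1-\eta/2)^2>1-\eta$, at least $\eta N^2/2$ pairs are distant.

Let $\delta=N^{-1/4}$. A ball $A\in\AA$ is \emph{heavy} if $z(A^{+k})\ge\delta$, and \emph{light} otherwise.
By the constraints of the program, a chain of light balls joining a distant pair has more than $\eta/(2\delta)$ balls.
We apply Lemma~\ref{lemma-net} to the function $z/\delta$ and the balls $A^{+k}$ with $A$ heavy (if there are any). This gives a set $S_0$ of size $O(N^{3/4}\log^2N)$
that intersects $A^{+2k}$ for every heavy ball $A$.

Assign each light ball to a vertex of $X$ contained in it. Let $\Gamma$ be the graph on the vertices of $X$ that have an assigned ball,
where $x$ and $x'$ are adjacent if a ball assigned to $x$ intersects a ball assigned to $x'$.
Two vertices at distance $j\ge 0$ in $\Gamma$ are joined by a chain of at most $2j+1$ light balls.
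Let $R=\lfloor\eta/(10\delta)\rfloor$. As $N$ is large, we have $R\ge\ln N\ge 1$, and so $4R+1\le\eta/(2\delta)$.
Thus, two vertices at distance at most $2R$ in $\Gamma$ do not form a distant pair.

We now decompose $\Gamma$. While some vertex $x$ remains, let $n_j$ be the number of vertices within distance $j$ of $x$ in the remaining graph.
Since $n_0=1$ and $n_R\le N$, there exists $j<R$ with $n_{j+1}\le N^{1/R}n_j$. We make the vertices within distance $j$ of $x$ a new set $X_i$,
add those at distance exactly $j+1$ to a set $S_1$, and delete all of them. In the end,
$$|S_1|\le (N^{1/R}-1)N\le \frac{2N\ln N}{R}=O(N^{3/4}\log N),$$
and no edge of $\Gamma$ joins two different sets $X_i$. No pair in $X_i^2$ is distant, and so $|X_i|^2\le(1-\eta/2)N^2$, that is, $|X_i|\le\beta N$.
Let $S=S_0\cup S_1$, and let $\AA_i$ consist of the light balls assigned to the vertices of $X_i$. Then (i), (ii) and (iii) hold.
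\end{proof}

Two subfamilies $\CC_1$ and $\CC_2$ of $\BB$ are \emph{separated} if $A^{+2k}\cap B^{+2k}=\emptyset$ for all $A\in\CC_1$ and $B\in\CC_2$.
For pairwise separated subfamilies $\CC_1,\ldots,\CC_t$, optimal solutions to the maximization programs for $\varphi(\CC_i)$ combine into a feasible solution for $\BB$, and thus
\begin{equation}\label{eq-super}
\varphi(\CC_1)+\ldots+\varphi(\CC_t)\le\varphi(\BB).
\end{equation}
We iterate Lemma~\ref{lemma-sep}, recomputing the hitting sets as we go. The lemma is always applied to subfamilies of $\BB^{+2k}$, and so the errors do not add up.

\begin{theorem}\label{thm-decomp}
For every $\eps\in(0,1]$, there exists an integer $M=O(\eps^{-10})$ such that the following holds. Given a family $\BB$ of balls, we can find in expected polynomial time
a set $S$ of size at most $\eps\varphi(\BB)$, pairwise separated non-empty subfamilies $\BB_1,\ldots,\BB_t$ of $\BB$, and sets $X_1,\ldots,X_t$ such that
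\begin{itemize}
\item $S$ intersects $A^{+4k}$ for every $A\in\BB\setminus(\BB_1\cup\ldots\cup\BB_t)$, and
\item $X_i$ is a hitting set of $\BB_i^{+2k}$ of size at most $M$.
\end{itemize}
\end{theorem}
\begin{proof}
We can assume that $\BB$ is non-empty. We build a rooted tree whose nodes are non-empty subfamilies $\CC$ of $\BB$, each equipped with a hitting set $X(\CC)$ of $\CC^{+2k}$.
Let $N(\CC)=|X(\CC)|$. The root is $\BB$, with the hitting set given by Corollary~\ref{cor-net}.

If $N(\CC)\le M$, then $\CC$ becomes one of the families $\BB_i$. Otherwise, we apply Lemma~\ref{lemma-sep} to $\CC^{+2k}$ and $X(\CC)$, and add the resulting separator to $S$.
The children of $\CC$ are the subfamilies corresponding to the non-empty parts. Each child receives the smaller of two hitting sets: the one from Lemma~\ref{lemma-sep}(iii), and a new one from Corollary~\ref{cor-net}.
Thus, $N(\CC')\le\beta N(\CC)$ for each child $\CC'$ of $\CC$, and two nodes are separated unless one is an ancestor of the other.
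In particular, the tree has polynomial size. All the required properties are clear, except for the bound on $|S|$.

By Corollary~\ref{cor-net}, every node satisfies $\varphi(\CC)=\Omega(N(\CC)^{9/10})$. Hence, the number of vertices that $\CC$ adds to $S$ is
$$O\bigl(N(\CC)^{3/4}\log^2N(\CC)\bigr)=O\bigl(N(\CC)^{4/5}\bigr)=O\bigl(N(\CC)^{-1/10}\varphi(\CC)\bigr).$$
For $j\ge 0$, consider the nodes with $M\beta^{-j}<N(\CC)\le M\beta^{-j-1}$. None of them is an ancestor of another, and so by (\ref{eq-super}), their values $\varphi(\CC)$ sum to at most $\varphi(\BB)$. Consequently,
$$|S|=O\Bigl(\sum_{j\ge 0}(M\beta^{-j})^{-1/10}\varphi(\BB)\Bigr)=O\bigl(M^{-1/10}\varphi(\BB)\bigr),$$
which is at most $\eps\varphi(\BB)$ for a suitable $M=O(\eps^{-10})$.
\end{proof}

The main result now follows.

\begin{proof}[Proof of Theorem~\ref{thm-summary}]
Lemma~\ref{lemma-pack} gives $\tau^\star(\BB^{+k})=\varphi(\BB)\le(8d+1)\nu(\BB)$. Apply Theorem~\ref{thm-decomp} with $\eps=1$.
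By (\ref{eq-super}), we have $t\le\varphi(\BB)$. The set $S\cup X_1\cup\ldots\cup X_t$ is a hitting set of $\BB^{+4k}$, and thus $\tau(\BB^{+4k})\le(M+1)\varphi(\BB)$, where $M$ depends only on $h$.

For the algorithms, apply Theorem~\ref{thm-decomp} with $\eps'=\eps/(8d+1)$ in place of $\eps$.
For each $i$, try all sets of at most $M$ vertices. If one of them is a hitting set of $\BB_i$, then let $X'_i$ be a smallest such set; otherwise, let $X'_i=X_i$.
In both cases, $X'_i$ is a hitting set of $\BB_i^{+2k}$ and $|X'_i|\le\tau(\BB_i)$. No vertex lies in balls of two different families $\BB_i$, and so $\sum_i\tau(\BB_i)\le\tau(\BB)$.
Hence, $S\cup X'_1\cup\ldots\cup X'_t$ is a hitting set of $\BB^{+4k}$ of size at most
$$\eps'\varphi(\BB)+\tau(\BB)\le(1+\eps)\tau(\BB).$$

Finally, let $\nu'=\nu(\BB^{+4k})$. If the packing from Lemma~\ref{lemma-pack} has size at least $\nu'$, then it is good enough. Otherwise, $\varphi(\BB)<(8d+1)\nu'$, and so $|S|\le\eps\nu'$.
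For each $i$, find by exhaustive search a largest packing of $\BB_i$ among those of size at most $M$. The union of these packings is a packing of $\BB$.
A packing of $\BB^{+4k}$ has at most $|S|$ members outside of the families $\BB_i^{+4k}$. It has at most $|X_i|\le M$ members in $\BB_i^{+4k}$, and these correspond to disjoint balls of $\BB_i$.
Thus, the union has size at least $\nu'-|S|\ge(1-\eps)\nu'$. We return the larger of the two packings.
The exhaustive searches take time $(|V(G)|+|\BB|)^{O(M)}$, as required.
\end{proof}

\end{document}
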